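# A short proof of scalar curvature rigidity for convex bodies of revolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chai and Wang proved that a compact 3-manifold of nonnegative scalar curvature is flat if its boundary dominates the boundary of a convex body of revolution. The body may have flat, conical or round ends. We give a short proof of the whole theorem that uses no minimal surfaces, no foliations, no index theorem and no elliptic theory on singular spaces. The proof also allows arbitrary poles and any finite number of circular edges.

## 1. The theorem

Use cylindrical coordinates $(r,\theta,z)$ on $\mathbb R^3$. Let $K$ be a compact convex set with nonempty interior, invariant under rotation about the $z$-axis. The axis meets $\partial K$ in an upper and a lower *pole* $p_\pm$. We assume that $\partial K$ is smooth outside the poles and finitely many horizontal circles, called *edges*. The remaining points are *regular*. By convexity the normal has one-sided limits at an edge, so the dihedral angle is defined there.

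Let $(M,g)$ be a compact connected Riemannian 3-manifold. As in [CW], a neighbourhood of $\partial M$ in $M$ is identified with a neighbourhood of $\partial K$ in $K$, and in these coordinates $g$ extends smoothly across the boundary. Nothing else is assumed about the topology of $M$.

Write $R$ for the scalar curvature of $g$. Write $\sigma$ and $H$ for the induced metric and the mean curvature of the boundary, with the convention that $H=2$ for the unit ball. Let $\bar\sigma$ and $\bar H$ be the corresponding Euclidean quantities.

**Theorem 1.** *Suppose that $R\ge0$ and that*

*(a) $H\ge 0$ and $H^2\sigma\ge \bar H^2\bar\sigma$ at every regular point;*

*(b) along each edge, the interior dihedral angle for $g$ is at most the Euclidean one.*

*Then $g$ is flat.*

The main theorem of Chai and Wang [CW, Theorem 1.2] assumes $R\ge0$, and assumes $\sigma\ge\bar\sigma$ and $H\ge\bar H$ strictly between the top and the bottom of $K$. Each end must be one of the following:

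1. a disc, with $H\ge0$ on it and (b) along its rim;
2. a conical point;
3. a smooth point of positive curvature (a "spherical" point).

Since $\bar H\ge0$ everywhere and $\bar H=0$ on a disc, these hypotheses imply (a) and (b). So Theorem 1 contains their theorem for every combination of ends. The scale-invariant form of (a) appears in [WXY1, KY].

### Earlier proofs

*Capillary surfaces.* Following Gromov [Gr, §5.8.1], Chai and Wang minimize a capillary functional. This requires boundary regularity for the minimizer and a constant mean curvature foliation near it. It also requires barriers at the poles, whose construction takes up most of their paper. Ko and Yao [KY] removed the symmetry assumption by the same method, under an extra hypothesis on the tangent cone at a conical point. See [CW2] for warped products and [WWZ, WWXZ] for smooth boundaries in higher dimensions.

*Spinors.* For smooth boundaries, rigidity results of this kind follow from index theory [Lo, WXY1, Bä, CWan, JW]. Wang, Xie and Yu [WXY1, WXY2] treat edges by developing index theory on manifolds with corners. For polytopes, Brendle [Br] instead applies an index theorem on smooth inner approximations. Bi [Bi] extended that method to a short proof of the full dihedral rigidity conjecture. To my knowledge these spinorial results do not cover a boundary containing the tip of a circular cone. The conical singularities in [JW] lie in the interior.

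### What is new

We follow Brendle's scheme of rounding the boundary and taking a limit of almost parallel spinors. Two things make the proof short.

- **Existence is elementary (§2).** The spinor comes from the Hodge decomposition on $S^2$ and one least-squares problem. The resulting inequality is the one that Brendle obtains on convex domains from an index computation. Our boundary estimate (4) is Bär's [Bä], who obtains the boundary spinor from the Atiyah–Singer theorem. The extension to the interior follows Raulot [Ra] and Hijazi–Montiel [HM].
- **Each singularity is removed by one formula for an angle function (§3).** At a pole we multiply the angle by the classical logarithmic cutoff. This replaces Sections 4 and 5 of [CW], and it needs no comparison of tangent cones and no Taylor expansion. At an edge we take the minimum of two angles.

Because the argument ignores the shape of the poles and the number of edges, it also settles the case of several boundary pieces left open in [CW, §6.3].

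We use only the basic formulas of spin geometry [LM, HM], standard linear elliptic theory on smooth manifolds, and the Sobolev, trace and Rellich theorems.

## 2. An inequality on smooth manifolds

Let $\Omega$ be a compact Riemannian spin 3-manifold with smooth boundary $\Sigma$ and outer unit normal $\nu$. Let $S$ be its spinor bundle, of complex rank two, and let $D$ be the Dirac operator. Green's formula is

$$
\int_\Omega \big(\langle D\Psi,\Phi\rangle-\langle\Psi,D\Phi\rangle\big)=\int_\Sigma\langle\nu\cdot\Psi,\Phi\rangle. \tag{1}
$$

Along $\Sigma$, write $\Psi=\Psi_++\Psi_-$ according to the $\pm1$ eigenbundles $S^\pm$ of $i\nu\cdot$. These are the half-spinor line bundles of $\Sigma$. With $e_1,e_2$ an orthonormal tangent frame, the Dirac operator of $\Sigma$ is

$$
\mathcal D=\tfrac12H+\sum_{k=1}^2\nu\cdot e_k\cdot\nabla_{e_k}.
$$

It is formally self-adjoint and interchanges $S^+$ and $S^-$. Integrating the Lichnerowicz formula $D^2=\nabla^*\nabla+R/4$, and using $\nabla_\nu+\nu\cdot D=\mathcal D-H/2$, gives

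$$
\int_\Omega\Big(|\nabla\Psi|^2+\frac R4|\Psi|^2-|D\Psi|^2\Big)
=\int_\Sigma\Big(2\operatorname{Re}\langle\mathcal D\Psi_+,\Psi_-\rangle-\frac H2|\Psi|^2\Big). \tag{2}
$$

We apply these formulas to pairs of spinors, that is, to sections of $S\otimes\mathbb C^2$. We write $\|A\|_{\rm tr}$ for the trace norm of a linear map $A$, the sum of its singular values.

**Proposition 2.** *Suppose that $\Sigma$ is a nonempty union of 2-spheres, and that $N:\Sigma\to S^2$ is smooth and has degree $\pm1$ on each of them. Then $S\otimes\mathbb C^2$ has a smooth section $\Psi\not\equiv0$ with*

$$
\int_\Omega\Big(|\nabla\Psi|^2+\frac R4|\Psi|^2\Big)\le\frac12\int_\Sigma\big(\|dN\|_{\rm tr}-H\big)|\Psi|^2. \tag{3}
$$

*Proof.* **Step 1: a spinor on the boundary.** Let $\tau_1,\tau_2,\tau_3$ be the Pauli matrices, acting on the factor $\mathbb C^2$. Then $P=\frac12(1+\sum_j N_j\tau_j)$ is the orthogonal projection onto a line bundle $L\subset\Sigma\times\mathbb C^2$, the pullback of the Hopf bundle by $N$.

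On each sphere, $L$ has degree $\pm1$. So does $S^+$, whose square is the tangent bundle or its dual. Replacing $N$ by $-N$ replaces $L$ by $L^\perp$, which has the opposite degree, and leaves (3) unchanged. We may therefore assume that $S^+\otimes L$ has degree zero on each sphere. It then has a nowhere vanishing section $\phi_0$.

The map $X\mapsto\nu\cdot X\cdot\phi_0$ is a conformal real-linear isomorphism $T\Sigma\to S^-\otimes L$. Under it, multiplication by $i$ corresponds to a rotation $J$ through a right angle. Define a vector field $X$ by

$$
P\mathcal D\phi_0=\nu\cdot X\cdot\phi_0 .
$$

A 2-sphere has no nonzero harmonic 1-forms, so $X=\nabla a+J\nabla b$ for smooth real functions $a,b$. Put $\phi=e^{-a-ib}\phi_0$. Then

$$
P\mathcal D\phi=e^{-a-ib}\,\nu\cdot(X-\nabla a-J\nabla b)\cdot\phi_0=0 .
$$

Since $\phi=P\phi$, the Leibniz rule now gives $\mathcal D\phi=\sum_k\nu\cdot e_k\cdot(\partial_{e_k}P)\phi$. The matrix $\partial_{e_k}P$ has operator norm $\frac12|dN(e_k)|$. Choosing $e_1,e_2$ to be singular directions of $dN$, we obtain

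$$
|\mathcal D\phi|\le\tfrac12\|dN\|_{\rm tr}\,|\phi|. \tag{4}
$$

**Step 2: a harmonic extension.** We find $\Psi$ with $D\Psi=0$ and $\Psi_+=\phi$. This is the standard elliptic "MIT bag" problem [Ra, HM]. We include the argument to show that no curvature assumption is needed.

Let $V$ be the space of $W^{1,2}$ sections $\xi$ with $\xi_+=0$ on $\Sigma$. Formula (2) and the trace inequality $\|\xi\|^2_{L^2(\Sigma)}\le C\|\xi\|_{W^{1,2}}\|\xi\|_{L^2}$ give the coercive estimate

$$
\|\xi\|_{W^{1,2}}\le C\big(\|D\xi\|_{L^2}+\|\xi\|_{L^2}\big),\qquad \xi\in V.
$$

With Rellich's theorem, this shows that $D(V)$ is closed in $L^2$. Hence $\int_\Omega|D\Psi|^2$ has a minimizer among the $W^{1,2}$ sections with $\Psi_+=\phi$. The minimizer is smooth up to the boundary, by the usual argument for coercive problems: take tangential difference quotients in frames adapted to $S^\pm$, and recover the normal derivatives from $D^2\Psi=0$.

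The section $\Phi=D\Psi$ is orthogonal to $D(V)$. By (1), this means that $D\Phi=0$ in $\Omega$ and $\Phi_-=0$ on $\Sigma$. Applying (1) to the pair $(\Phi,\Phi)$ gives $\int_\Sigma|\Phi|^2=0$. Applying it to $(\Psi,\Phi)$ then gives $\int_\Omega|\Phi|^2=0$. Thus $D\Psi=0$.

**Step 3: the inequality.** We have $\Psi\not\equiv0$ because $\Psi_+=\phi$. By (4),

$$
2\operatorname{Re}\langle\mathcal D\Psi_+,\Psi_-\rangle\le\|dN\|_{\rm tr}\,|\Psi_+||\Psi_-|\le\tfrac12\|dN\|_{\rm tr}\,|\Psi|^2 .
$$

Inserting this in (2) proves (3). ∎

## 3. Rounding the poles and edges

From now on we assume the hypotheses of Theorem 1. Norms, angles and curvatures refer to $g$ unless stated otherwise. Constants $C$ do not depend on the small parameter $\varepsilon>0$. We write $x^+=\max\{x,0\}$.

**Proposition 3.** *There are convex bodies $K_\varepsilon\subset K$ with smooth boundaries $\Sigma_\varepsilon$, converging to $K$ as $\varepsilon\to0$, and smooth maps $N_\varepsilon:\Sigma_\varepsilon\to S^2$ of degree one, such that*

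$$
E_\varepsilon=\big(\|dN_\varepsilon\|_{\rm tr}-H\big)^+\quad\text{satisfies}\quad \int_{\Sigma_\varepsilon}E_\varepsilon^2\to0 .
$$

*Here $H$ is the mean curvature of $\Sigma_\varepsilon$.*

*Proof.* **Step 1: the surfaces.** Let $K_\varepsilon\subset K$ be any smooth convex body of revolution whose boundary agrees with $\partial K$ outside the Euclidean $\varepsilon^3$-neighbourhood of the poles and edges.

To see that one exists, write the meridian curve near a pole or an edge as the graph of a concave function $f$ that is smooth away from $0$. At a pole, take $f$ even. Splitting the measure $f''$ with a cutoff gives $f=f_1+f_2$, with both terms concave, $f_2$ smooth, and $f_1$ affine on each side of a tiny interval about $0$. Convolve $f_1$ with a narrow even mollifier. The new sum is smooth, concave and at most $f$. It equals $f$ outside a tiny interval, and it is even if $f$ is.

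Let $\rho$ be the Euclidean signed distance to $\Sigma_\varepsilon$, positive outside. The second fundamental form of $\Sigma_\varepsilon$ is the restriction of

$$
\big(\partial_i\partial_j\rho-\Gamma_{ij}^k\,\partial_k\rho\big)/|d\rho| .
$$

The first term is nonnegative by convexity, and the second is bounded. So both principal curvatures are at least $-C$. After enlarging $C$, it follows that

$$
H\ge-C,\qquad |\nabla_X\nu|\le H+C\quad\text{for unit vectors }X\text{ tangent to }\Sigma_\varepsilon. \tag{5}
$$

**Step 2: reduction to an angle function.** Let $\gamma:\Sigma_\varepsilon\to\mathbb R$ be Lipschitz, equal to $0$ near the upper point on the axis and to $\pi$ near the lower one. Put

$$
N=(\sin\gamma\cos\theta,\ \sin\gamma\sin\theta,\ \cos\gamma),\qquad h(\gamma)=|d\gamma|+|\sin\gamma|\,|d\theta| ,
$$

where the differentials are taken along the surface. The triangle inequality gives $\|dN\|_{\rm tr}\le h(\gamma)$. The map $N$ has degree one: deforming $\gamma$ linearly to the polar angle about an interior point of the axis deforms $N$ to a radial projection.

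For fixed $\varepsilon$, we can approximate $\gamma$ by smooth functions, uniformly and in $W^{1,2}$, without changing it near the axis. This changes $h(\gamma)$ arbitrarily little in $L^2$. It therefore suffices to find Lipschitz functions $\gamma$ as above with

$$
\int_{\Sigma_\varepsilon}\big((h(\gamma)-H)^+\big)^2\to0. \tag{6}
$$

On the regular part of $\partial K$, let $\beta\in[0,\pi]$ be the Euclidean angle between the Euclidean outer normal and $\partial_z$. It is nondecreasing along the meridians from $p_+$ to $p_-$. The Euclidean principal curvatures are $|d\beta|_{\bar\sigma}$ and $\sin\beta/r=\sin\beta\,|d\theta|_{\bar\sigma}$. Where $\bar H=0$, both vanish. Where $\bar H>0$, hypothesis (a) gives $|\omega|_\sigma\le(H/\bar H)|\omega|_{\bar\sigma}$ for every covector $\omega$. In either case,

$$
h(\beta)\le H. \tag{7}
$$

Fix small disjoint neighbourhoods of the poles and edges, independent of $\varepsilon$. Outside them put $\gamma=\beta$. By (7), this region contributes nothing to (6).

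**Step 3: the poles.** Near $p_+$, convexity shows that $\partial K$ and $\Sigma_\varepsilon$ are graphs over a horizontal disc with uniformly bounded slope. In particular $0\le\beta<\pi/2$ there. Put

$$
\gamma=\chi\beta,\qquad
\chi=\begin{cases}0,& r\le\varepsilon^2,\\[2pt] \log(r/\varepsilon^2)/|\log\varepsilon|,&\varepsilon^2\le r\le\varepsilon,\\[2pt] 1,& r\ge\varepsilon.\end{cases}
$$

For $r<\varepsilon^2$ this means $\gamma=0$, so $h(\gamma)-H\le C$ by (5). For $r>\varepsilon^2$ the surface is unchanged and $0\le\sin(\chi\beta)\le\sin\beta$. Hence (7) gives

$$
h(\gamma)\le h(\beta)+\tfrac\pi2|d\chi|\le H+\tfrac\pi2|d\chi| .
$$

The contribution to (6) is therefore at most

$$
C\varepsilon^4+\frac{C}{|\log\varepsilon|^2}\int_{\varepsilon^2}^{\varepsilon}\frac{dr}{r}= C\varepsilon^4+\frac C{|\log\varepsilon|}\to0 .
$$

Near $p_-$, put $\pi-\gamma=\chi\,(\pi-\beta)$. The same estimate holds.

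**Step 4: the edges.** Let $c_1,c_2\subset\partial K$ be the two horizontal circles at Euclidean distance $\varepsilon$ from a given edge, with $c_1$ on the side of $p_+$. Let $\beta_1\le\beta_2$ be the values of $\beta$ on them. They bound a band $B\subset\Sigma_\varepsilon$ of area at most $C\varepsilon$.

Near the edge, let $W$ be the unit vector field in the direction of the $g$-gradient of $r\sin\beta_1+z\cos\beta_1$. Then $|\nabla W|\le C$, and $W=\nu$ on $c_1$. Let $\alpha:B\to[0,\pi]$ be the angle between $\nu$ and $W$, so that $\alpha=0$ on $c_1$. Angle is distance on the unit sphere, so $\alpha$ is Lipschitz and $|d\alpha(X)|\le|\nabla_X\nu|+|\nabla_XW|$ almost everywhere. By (5),

$$
|d\alpha|\le H+C. \tag{8}
$$

As $\varepsilon\to0$, the function $\alpha|_{c_2}$ converges, uniformly in $\theta$, to the angle between the two outer $g$-normals at the edge. The number $\beta_2-\beta_1$ converges to the corresponding Euclidean angle. Each of these limits is $\pi$ minus the respective interior dihedral angle. So (b) gives

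$$
\eta:=\max_{c_2}\,(\beta_2-\beta_1-\alpha)^+\to0 .
$$

Define

$$
\gamma=\min\{\beta_1+\eta+\alpha,\ \beta_2\}\quad\text{on }B .
$$

Then $\gamma=\beta_2$ on $c_2$. Also $\gamma=\beta_1+\eta$ on $c_1$, because $\eta\le\beta_2-\beta_1$. Extend $\gamma$ continuously by $\beta$ across $c_2$ and by $\beta+\eta\zeta$ across $c_1$. Here $\zeta$ is a fixed smooth cutoff, equal to $1$ near the edge and supported in its chosen neighbourhood.

In this neighbourhood $|d\theta|\le C$. Thus $h(\gamma)\le H+C$ on $B$ by (8), and $h(\gamma)\le H+C\eta$ off $B$ by (7). The contribution to (6) is at most $C(\varepsilon+\eta^2)$, which tends to $0$. This proves (6). ∎

## 4. Proof of Theorem 1

If $M$ is not orientable, pass to its orientable double cover. The boundary collar is simply connected, so it lifts to two copies, and we carry out the construction of §3 in both. Every orientable 3-manifold is spin. Fix a spin structure.

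Let $M_\varepsilon\subset M$ be the smooth domain obtained by removing $K\setminus K_\varepsilon$ from the collar. These domains are uniformly bi-Lipschitz to $M$. Indeed, place the origin in the interior of $K$. By convexity, the radial functions $\varrho_\varepsilon$ of $K_\varepsilon$ are uniformly Lipschitz, and they converge uniformly to the radial function $\varrho$ of $K$. For a small fixed $d>0$, map the segment $[\varrho-d,\varrho]$ of each ray affinely onto $[\varrho-d,\varrho_\varepsilon]$, and use the identity elsewhere.

The Sobolev and trace inequalities on $M$, which has Lipschitz boundary, therefore give

$$
\|u\|_{L^6(M_\varepsilon)}+\|u\|_{L^4(\partial M_\varepsilon)}\le C\|u\|_{W^{1,2}(M_\varepsilon)} \tag{9}
$$

for functions $u$. Since $|\nabla|\Psi||\le|\nabla\Psi|$, the same bound holds for spinors.

Apply Proposition 2 to $(M_\varepsilon,N_\varepsilon)$, and normalize the resulting section by $\int_{M_\varepsilon}(|\Psi_\varepsilon|^2+|\nabla\Psi_\varepsilon|^2)=1$. Using $R\ge0$, Cauchy–Schwarz, (9) and Proposition 3, we get

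$$
\int_{M_\varepsilon}|\nabla\Psi_\varepsilon|^2\le\frac12\|E_\varepsilon\|_{L^2(\partial M_\varepsilon)}\|\Psi_\varepsilon\|^2_{L^4(\partial M_\varepsilon)}\le C\|E_\varepsilon\|_{L^2(\partial M_\varepsilon)}\to0 .
$$

Hence $\int_{M_\varepsilon}|\Psi_\varepsilon|^2\to1$.

Every compact subset $Q$ of the interior of $M$ lies in $M_\varepsilon$ for small $\varepsilon$. By Rellich's theorem, a subsequence of $\Psi_\varepsilon$ converges in $L^2_{\rm loc}$ to a parallel section $\Psi$ on the interior. By Hölder's inequality and (9),

$$
\int_{M_\varepsilon\setminus Q}|\Psi_\varepsilon|^2\le C\operatorname{vol}(M\setminus Q)^{2/3}.
$$

The right side is at most $\frac12$ when $Q$ is large enough. So $\int_Q|\Psi|^2\ge\frac12$, and $\Psi\not\equiv0$.

One component of $\Psi$ is thus a nonzero parallel spinor. It vanishes nowhere, because the interior of $M$ is connected. Each curvature endomorphism $R^S(X,Y)\in\mathfrak{su}(2)$ annihilates it. A trace-free skew-Hermitian $2\times2$ matrix with nontrivial kernel is zero, so $R^S=0$. Since the spin representation $\mathfrak{so}(3)\to\mathfrak{su}(2)$ is an isomorphism, $g$ is flat. ∎
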